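\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{{\rm i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability thresholds for a quasi-linear Schr\"odinger equation]{Uniqueness of minimizers and stability thresholds for a quasi-linear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35Q55; 35J62; 35B35}
\keywords{Quasi-linear Schr\"odinger equations, ground states, prescribed mass, uniqueness, orbital stability}

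\begin{abstract}
We study the ground states of $\iu\phi_t+\Delta\phi+\phi\Delta|\phi|^2+|\phi|^{p-1}\phi=0$ in $\R^N$. We show that the quasi-linear share of their kinetic energy increases strictly with the frequency. Consequently, for all $N$, all $p<3+4/N$ and every mass, the energy has at most one minimizer up to symmetries, and this minimizer is orbitally stable. For $p\le 1+4/N$ all ground states are stable, as conjectured by Colin, Jeanjean and Squassina. For $N\le2$ we decide stability for every exponent and every frequency. For fixed $p<3$, all ground states are stable once the dimension is large enough.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\footnotesize
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

The equation
\begin{equation}\label{evol}
\begin{cases}
\iu\phi_t+\Delta\phi+\phi\Delta|\phi|^2+|\phi|^{p-1}\phi=0&\text{in }(0,\infty)\times\R^N,\\
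\phi(0,x)=a_0(x)&\text{in }\R^N
\end{cases}
\end{equation}
arises in plasma physics and in the theory of superfluid films. We always take $N\ge1$ and $p>1$, with $p<\frac{3N+2}{N-2}$ if $N\ge3$. The mass $\|\phi\|_2^2$ and the energy
$$
\E(\phi)=\frac12\int|\nabla\phi|^2+\frac14\int\big|\nabla|\phi|^2\big|^2-\frac1{p+1}\int|\phi|^{p+1}
$$
are conserved. They are continuous on $X=\{\phi\in H^1(\R^N,\C):\nabla|\phi|^2\in L^2\}$ for the distance
$$
d(\phi,\psi)=\|\phi-\psi\|_{H^1}+\big\|\nabla|\phi|^2-\nabla|\psi|^2\big\|_2 .
$$
The profile of a standing wave $e^{\iu\omega t}u(x)$, $\omega>0$, solves
\begin{equation}\label{stat}
-\Delta u-u\Delta|u|^2+\omega u=|u|^{p-1}u .
\end{equation}
Ground states are the nontrivial solutions of least action $\E_\omega=\E+\frac\omega2\|\cdot\|_2^2$. By \cite{CJS,ASW,GR} they form one orbit
$$
\G_\omega=\{e^{\iu\vartheta}u_\omega(\cdot-y):\vartheta\in\R,\ y\in\R^N\},
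$$
where $u_\omega$ is the unique positive radial solution. We put $M(\omega)=\|u_\omega\|_2^2$.

Colin, Jeanjean and Squassina \cite{CJS} proved that ground states are unstable by blow-up if $p>3+\frac4N$. For $p<3+\frac4N$ they proved that the set $\G(c)$ of minimizers of
\begin{equation}\label{min}
m(c)=\inf\{\E(u):u\in X,\ \|u\|_2^2=c\}
\end{equation}
is nonempty and orbitally stable whenever $m(c)<0$. They left open whether $\G(c)$ is a single orbit, and conjectured that every $\G_\omega$ is stable in this range of $p$.

Several parts of this problem have been treated since. For $N=1$ the function $M$ is given by a quadrature; see \cite{IK,CLW}. Jeanjean and Luo \cite{JL} decided when \eqref{min} is attained at the threshold mass. Colin and Ohta \cite{CO} found unstable ground states when the quasi-linear term has a small coefficient, which amounts to taking $\omega$ small. Genoud and Rota Nodari \cite{GR} studied $M$ near $\omega=0$. There it increases if $p\le1+\frac4N$, and it decreases for larger $p$ provided $N\le6$ or $p\le\frac{N+2}{N-2}$. The work closest to ours is that of Wu, Liu and Tang \cite{WLT}. They show that $M$ is analytic and deduce, for $2\le N\le4$, that uniqueness in \eqref{min} can fail only on a discrete set of masses, and that local minimizers are stable when $p=3$. They also observe that $M'<0$ for $p\ge3+\frac4N$. The corresponding questions for semi-linear equations with two powers are studied in \cite{LR,Lu,Ha,DP}.

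Our results concern the whole branch of ground states. Set
$$
\alpha=\frac{p-1}2,\qquad \theta=\alpha-\frac2N ,
$$
so that $p=1+\frac4N$ and $p=3+\frac4N$ correspond to $\theta=0$ and $\theta=1$. The kinetic energy of $u_\omega$ and its quasi-linear share are
$$
T(\omega)=\frac12\int|\nabla u_\omega|^2+\frac14\int|\nabla u_\omega^2|^2,\qquad
\beta(\omega)=\frac1{4T(\omega)}\int|\nabla u_\omega^2|^2 .
$$

\begin{theorem}\label{share}
We have $\beta'(\omega)>0$ for all $\omega>0$, with $\beta(0+)=\max\{0,\theta-\frac{2\alpha}N\}$ and $\beta(\infty)=1$. Moreover $\E(u_\omega)$ has the sign of $\theta-\beta(\omega)$, and
$$
\frac{\omega M'(\omega)}{M(\omega)}>\frac N{2\alpha}\big(\beta(\omega)-\theta\big).
$$
\end{theorem}

The proof compares nearby ground states at equal heights rather than at equal radii, an idea that goes back to Peletier and Serrin \cite{PS}. We combine it with Wronskian arguments of the kind used by Kwong \cite{Kw}. Theorem~\ref{share} settles the uniqueness question for \eqref{min}, with no restriction on the dimension and no exceptional mass.

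\begin{theorem}\label{unique}
Let $1<p<3+\frac4N$. There is $\omega_0\ge0$ such that $\E(u_\omega)$ has the sign of $\omega_0-\omega$, and $\omega_0=0$ if and only if $p\le1+\frac4N$. On $I_0=\{\omega>0:\omega\ge\omega_0\}$ we have $M'>0$, and $M(\infty)=\infty$. Finally,
$$
\G(M(\omega))=\G_\omega\quad\text{for }\omega\in I_0,\qquad \G(c)=\emptyset\quad\text{for }c\notin M(I_0).
$$
In particular, a minimizer of \eqref{min} is always unique up to phase and translation.
\end{theorem}

Below $\omega_0$ the behaviour of $M$ depends on the dimension.

\begin{theorem}\label{low}
Let $N\le2$ and $1+\frac4N<p<3+\frac4N$. There is $\omega_*\in(0,\omega_0)$ such that $M'<0$ on $(0,\omega_*)$, $M'>0$ on $(\omega_*,\infty)$, and $M''(\omega_*)>0$.
\end{theorem}

\begin{theorem}\label{high}
For every $p\in(1,3)$ there is $N_0(p)$ such that $M'>0$ on $(0,\infty)$ whenever $N\ge N_0(p)$.
\end{theorem}

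Theorem~\ref{low} is elementary for $N=1$. For $N=2$ we write $M''$, at a zero of $M'$, as a sum of nonnegative terms.

We turn to the dynamics. Let $n=2\lfloor N/2\rfloor+2$. If the nonlinearity is smooth enough, for instance if $p$ is an odd integer, it is proved in \cite{CJS} that each $a_0\in H^{n+2}$ gives a unique local solution of \eqref{evol}, bounded in $H^{n+2}$, continuous in $H^n$, and conserving mass and energy. For the other values of $p$ we assume this, as in \cite{CJS}. Such solutions are continuous for $d$.

We call $\G_\omega$ \emph{stable} if, for every $\eps>0$, all solutions with $d(a_0,\G_\omega)$ small enough satisfy $d(\phi(t),\G_\omega)<\eps$ as long as they exist. We call it \emph{unstable} if there are $\eps>0$ and data $a_0\in C_0^\infty$, arbitrarily close to $u_\omega$, whose solutions leave the $\eps$-neighbourhood of $\G_\omega$, or cease to exist, in finite time. The existence time enters both definitions because the local theory is not set in $X$.

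\begin{theorem}\label{stab}
The orbit $\G_\omega$ is stable if $M'(\omega)>0$ and unstable if $M'(\omega)<0$. Furthermore:
\begin{itemize}
\item[i)] If $p\le1+\frac4N$, or if $p<3$ and $N\ge N_0(p)$, then $\G_\omega$ is stable for all $\omega>0$.
\item[ii)] If $p<3+\frac4N$, the orbit of each minimizer of \eqref{min} is stable, also when $m(c)=0$.
\item[iii)] If $N\le2$ and $1+\frac4N<p<3+\frac4N$, then $\G_\omega$ is stable for $\omega>\omega_*$ and unstable for $\omega\le\omega_*$.
\item[iv)] If $p>1+\frac4N$, and $N\le6$ or $p\le\frac{N+2}{N-2}$, then $\G_\omega$ is unstable for small $\omega$. If $p\ge3+\frac4N$, it is unstable for all $\omega$.
\end{itemize}
\end{theorem}

Thus for $N\le6$ the conjecture of \cite{CJS} holds when $p\le1+\frac4N$ and fails otherwise, while for fixed $p<3$ it holds again in large dimension. The slope criterion is that of \cite{We,GSS}, and at $\omega_*$ we follow Ohta \cite{Oh}; see also \cite{CP}. We include proofs, since $\E$ is not defined on all of $H^1$ when $N\ge2$.

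One question is not settled here. For $N\ge3$ and $1+\frac4N<p<3+\frac4N$ we expect $M'$ to vanish at most once in the bounded interval $(0,\omega_0)$. We prove this only in the situation of Theorem~\ref{high}.

\medskip
\begin{center}\textbf{Notations.}\end{center}
\begin{enumerate}
\item Radial functions are regarded as functions of $r=|x|$. On them a prime means $d/dr$, and $\D=r\,d/dr$. On $M,T,\beta$ a prime means $d/d\omega$.
\item With $u=u_\omega$ we write $\rho=u^2$ and
$$
f=\rho^\alpha,\qquad F=f-\omega,\qquad \kappa=\frac1{1+2\rho},\qquad k=1-\kappa,\qquad a=\sqrt{\kappa\rho}.
$$
Thus $f$, $F$ and $k$ decrease with $r$, and $\kappa$ increases.
\item Integrals without a measure are taken over $\R^N$.
\end{enumerate}

\medskip
\begin{center}\textbf{Organization of the paper.}\end{center}
Section~\ref{s2} collects known facts and some identities. Theorems~\ref{share} and~\ref{unique} are proved in Section~\ref{s3}, Theorem~\ref{low} in Section~\ref{s4}, Theorem~\ref{high} in Section~\ref{s5} and Theorem~\ref{stab} in Section~\ref{s6}.

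\section{Ground states and the linearized operator}\label{s2}

We use the change of unknown of \cite{CJ,LWW}. Let $\mu(t)=\int_0^t\sqrt{1+2\tau^2}\,d\tau$ and $v=v_\omega=\mu(u_\omega)$. Regarding $\rho$, $a$ and $F$ as functions of $v$, we have $d\rho/dv=2a$, and \eqref{stat} becomes
$$
-\Delta v=g(v),\qquad g=aF=G',\qquad G=\frac\rho2\Big(\frac f{1+\alpha}-\omega\Big),\qquad g'=\kappa^2F+2\alpha\kappa f .
$$
Also $2T=\int|\nabla v|^2$ and $2\beta T=\int k|\nabla v|^2$. Put $L=-\Delta-g'(v)$. We rely on the following results.

\begin{itemize}
\item[(A)] The positive solution of \eqref{stat} in $X$ is unique up to translation, and $\ker L={\rm span}\{\partial_1v,\dots,\partial_Nv\}$. See \cite{ASW,GR}; the case $N=1$ is elementary.
\item[(B)] The function $v$ decreases with $r$ and decays exponentially with its derivatives up to order two. For $N\ge2$ it minimizes $\int|\nabla y|^2$ among the $y\in H^1\setminus\{0\}$ with $(N-2)\int|\nabla y|^2=2N\int G(y)$, and also among those with $\int G(y)=\int G(v)$. See \cite{BGK,BL,CJS}.
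\end{itemize}

From the radial equation, $v$ is smooth, $v'<0$ for $r>0$, $F(0)>0$, and $v'/v\to-\sqrt\omega$ at infinity. The operator $L$ has a negative eigenvalue because $\partial_1v$ changes sign. It has only one, by (B) for $N\ge2$ and by Sturm's theorem for $N=1$. With (A) and the min-max principle this gives:

\begin{itemize}
\item[(C)] There is no two-dimensional space of radial $H^1$ functions on which $\langle Ly,y\rangle\le0$.
\end{itemize}

By (A) and the implicit function theorem, $\omega\mapsto v_\omega$ is $C^1$ with values in $H^2\cap W^{2,q}$ for any large finite $q$ (compare \cite{GR,WLT}). It is $C^2$ if $p>3$. By the comparison principle, $v$, these $\omega$-derivatives and their first two $r$-derivatives are $O(e^{-(\sqrt\omega-\eta)r})$ for each $\eta>0$, locally uniformly in $\omega$. Setting $z=\partial_\omega v$ and $\varphi=-rv'$, we have
\begin{equation}\label{Lz}
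Lz=-a,\qquad L\varphi=-2aF,\qquad M'=2\int az .
\end{equation}

\begin{lemma}\label{ident}
We have $T'=\frac N4M$ and
\begin{gather}
\frac{\alpha\omega}2M=T\Big(\beta-\theta+\frac{2\alpha}N\Big),\qquad \alpha\,\E(u_\omega)=T(\theta-\beta),\label{id1}\\
\frac{\alpha\omega}2M'=(\beta T)'-\theta T'=T\beta'+\frac N4M(\beta-\theta).\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
The Pohozaev identity says that $\E_\omega(u_\omega)=\frac2NT$. The derivative of the left side is $M/2$, whence the formula for $T'$. Testing \eqref{stat} with $u$ gives $\int u^{p+1}=2T(1+\beta)+\omega M$. Inserting this in $\E_\omega(u_\omega)=\frac2NT$ yields \eqref{id1}. Differentiating the first identity in \eqref{id1} yields \eqref{id2}.
\end{proof}

Let $L_-=-\Delta+\omega-u^{p-1}-\Delta u^2$. Since $L_-u=0$ and $u>0$, this operator is nonnegative with kernel $\R u$. The second variation of $\E_\omega$ in a real direction $h$ is
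$$
\langle L_+h,h\rangle=\langle L_-h,h\rangle+2\int|\nabla(uh)|^2-(p-1)\int u^{p-1}h^2=\big\langle L(\mu'(u)h),\mu'(u)h\big\rangle .
$$
So $L_+$ has one negative direction, its kernel is spanned by the $\partial_iu$, and it satisfies (C).

\begin{lemma}\label{spec}
If $M'>0$, then $\langle L_+h,h\rangle>0$ for all $h\ne0$ orthogonal to $u,\partial_1u,\dots,\partial_Nu$. If $M'=0$, the same inequality holds for all radial $h\perp u$ outside $\R\,\partial_\omega u$. If $M'<0$, there is a radial $h\in C_0^\infty$ with $h\perp u$ and $\langle L_+h,h\rangle<0$.
\end{lemma}

\begin{proof}
The function $w=\partial_\omega u$ satisfies $L_+w=-u$ and $\langle L_+w,w\rangle=-M'/2$. Thus $h\perp u$ means $\langle L_+h,w\rangle=0$. The first claim follows because there is only one negative direction, and the second follows from (C). If $M'<0$, write a radial negative direction as $h+tw$ with $h\perp u$. Then $\langle L_+h,h\rangle<0$, and we conclude by density.
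\end{proof}

\section{The quasi-linear share and uniqueness of minimizers}\label{s3}

Define
$$
j=\frac{v'z'+g(v)z}{(v')^2}.
$$
This is the logarithmic $\omega$-derivative, at fixed height $v$, of the flux $r^{N-1}|v'|$. For $h\in C^1(\R)$, an integration by parts gives
\begin{equation}\label{dj}
\frac d{d\omega}\int h(v)|\nabla v|^2=\int h(v)\,j\,|\nabla v|^2 .
\end{equation}
We shall show that $j$ decreases wherever it is positive. For $N\ge2$ set
$$
\sigma=\frac z\varphi,\qquad \chi=\sigma+\D\sigma=\Big(\frac z{|v'|}\Big)',\qquad P=r^N(v')^2,\qquad\Omega=\frac{ra}{|v'|}>0 .
$$
The radial equation and \eqref{Lz} give
\begin{equation}\label{sig}
\D P=(2\Omega F-N+2)P,\qquad \D(P\,\D\sigma)=P\Omega(1-2F\sigma),
\end{equation}
and then
\begin{equation}\label{jeq}
j=(N-2)\sigma-\D\sigma=(N-1)\sigma-\chi,\qquad \D j=\Omega(2F\chi-1).
\end{equation}

\begin{lemma}\label{sigma}
Let $N\ge2$. Then $\sigma'<0$ wherever $\sigma>0$.
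\end{lemma}

\begin{proof}
Suppose that $\sigma>0$ and $\sigma'\ge0$ at some point. We cannot have $\sigma'\ge0$ from there on. Indeed $P\,\D\sigma$ tends to $0$ at infinity, and by \eqref{sig} it would be strictly increasing where $F<0$. Hence there is $b>0$ with $\lambda=\sigma(b)>0$, $\sigma'(b)=0$ and $\sigma''(b)\le0$. By \eqref{sig}, $2\lambda F(b)\ge1$, so $2\lambda F>1$ on $[0,b)$.

Let $\delta$ be the radial solution of $L\delta=0$ with $\delta(0)=1$, and let $\psi$ be a nontrivial solution on $(0,\infty)$ that decays at infinity. The function $z-\lambda\varphi$ has a double zero at $b$, and $L(z-\lambda\varphi)=a(2\lambda F-1)$. By Green's formula,
\begin{equation}\label{green}
\int_0^ba(2\lambda F-1)\delta\,r^{N-1}dr=0,\qquad\int_b^\infty a(2\lambda F-1)\psi\,r^{N-1}dr=0 .
\end{equation}
So $\delta$ has a first zero $r_1<b$. Neither $\delta$ nor $\psi$ vanishes in $(r_1,\infty)$. Otherwise, restricting them to nodal intervals, we would get two disjointly supported functions with $\langle Ly,y\rangle=0$, against (C). Thus $\delta<0$ on $(r_1,\infty)$, and we may take $\psi>0$ there.

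The ratio $F/(2\lambda F-1)$ is strictly increasing on $(0,b)$. Hence \eqref{green} implies
$$
\int_0^baF\delta\,r^{N-1}dr<0<\int_b^\infty aF\psi\,r^{N-1}dr .
$$
Since $L\varphi=-2aF$, Green's formula now shows that $\varphi\delta'-\delta\varphi'$ and $\varphi\psi'-\psi\varphi'$ are positive at $b$. Therefore $\delta'/\delta<\varphi'/\varphi<\psi'/\psi$ at $b$, and the constant $r^{N-1}(\psi\delta'-\delta\psi')$ is positive. But its value at $r_1$ is $r_1^{N-1}\psi(r_1)\delta'(r_1)\le0$.
\end{proof}

\begin{lemma}\label{jmono}
Let $N\ge1$. Then $j'<0$ wherever $j>0$.
\end{lemma}

\begin{proof}
For $N=1$, differentiating $\frac12(v')^2+G(v)=0$ in $\omega$ gives $j=\frac12\big(\omega-\frac f{1+\alpha}\big)^{-1}$, and the claim follows. Let $N\ge2$ and $j(r_0)>0$. By \eqref{jeq} we must show that $2F\chi<1$ at $r_0$.

\smallskip
\noindent$\bullet$ Case $F(r_0)\ge0$. If $\sigma(r_0)\le0$, then $\chi(r_0)<0$ and we are done. Otherwise Lemma~\ref{sigma} gives $\sigma>0>\sigma'$ on $(0,r_0]$, so $z(0)\ge0$. If $z(0)>0$, then $\chi\to-\infty$ at the origin. If $z(0)=0$, the equations for $z$ and $v$ give $\sigma(0+)=1/(2F(0))$, and $\chi<\sigma<\sigma(0+)$. In both cases $2F\chi<1$ near $0$. At a first point of $(0,r_0]$ with $2F\chi=1$ we would have $F>0$, $\chi>0$, $j'=0$ and $\chi'=(N-1)\sigma'<0$. Then $(F\chi)'<0$ there, which is impossible.

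\smallskip
\noindent$\bullet$ Case $F(r_0)<0$. Suppose that $2F\chi\ge1$ at $r_0$. For $r\geq r_0$, as long as $j>0$ and $2F\chi\ge1$, we have $\chi<0$, $\D j\ge0$ and
$$
\D\chi=(N-2)\chi-j-\D j<-\Omega(2F\chi-1)\le0 .
$$
So $F\chi$ is strictly increasing, and both inequalities persist for all $r>r_0$. Since $\Omega/r\to\omega^{-1/2}$, we first obtain $\chi\to-\infty$ and then $\chi'/\chi\ge2\sqrt\omega-o(1)$. As $\chi=(z/|v'|)'$ and $|v'|=e^{-(\sqrt\omega+o(1))r}$, the function $z$ is unbounded, a contradiction.
\end{proof}

Let $S=r^{N-1}|v'|$, regarded as a function of the height $t=v\in(0,v(0))$. Then
\begin{equation}\label{flux}
(v')^2r^{N-1}dr=S\,|dt|,\qquad \frac{d(S^2)}{d\rho}=-r^{2N-2}F,\qquad S(0+)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{share}]
Let $\bar\jmath=T'/T>0$. By \eqref{dj}, $\int(j-\bar\jmath)|\nabla v|^2=0$. By Lemma~\ref{jmono} there is $\bar r\in(0,\infty)$ such that $j>\bar\jmath$ for $r<\bar r$ and $j<\bar\jmath$ for $r>\bar r$. With $\bar k=k(\bar r)$, a second use of \eqref{dj} gives
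\begin{equation}\label{cov}
2T\beta'=\int k\,(j-\bar\jmath)|\nabla v|^2=\int|k-\bar k|\,|j-\bar\jmath|\,|\nabla v|^2>0 .
\end{equation}
The statements on $\E(u_\omega)$ and $M'$ follow from Lemma~\ref{ident}.

Let $U=\omega^{1/(p-1)}<u(0)$. By \eqref{flux}, $S$ increases on $(0,\mu(U))$. The number $1-\beta$ is the mean of the decreasing function $t\mapsto\kappa$ for the measure $S\,dt$. Chebyshev's inequality therefore gives
\begin{equation}\label{large}
1-\beta\le\frac1{\mu(U)}\int_0^{\mu(U)}\kappa\,dt\le\frac U{\mu(U)}\le\sqrt2\,\omega^{-1/(p-1)} .
\end{equation}
Hence $\beta(\infty)=1$.

By \eqref{id1}, $\beta(0+)\ge\theta-\frac{2\alpha}N$. It remains to show that $\beta(0+)=0$ when this inequality is strict. In that case $\omega T'/T$ is bounded below by a positive constant. So $T$, $\omega M$ and $\int u^{p+1}$ tend to $0$ with $\omega$, and $v\to0$ in $H^1$ of the unit ball. We have $g(v)\le C(v+v^q)$ with $q=\max\{1,\alpha\}$, and this exponent is Sobolev subcritical. The local maximum estimate for subsolutions gives $v(0)\to0$. Since $\beta\le k(0)$, we get $\beta\to0$.
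\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
If $\theta\le0$, put $\omega_0=0$. If $0<\theta<1$, let $\omega_0$ be the unique solution of $\beta(\omega)=\theta$. Theorem~\ref{share} gives the sign of $\E(u_\omega)$ and $M'>0$ on $I_0$. It also bounds $\omega M'/M$ below by a positive constant for large $\omega$, so $M(\infty)=\infty$.

We recall three facts from \cite{CJS}: $m(c)\le0$; the infimum is attained if $m(c)<0$; and every minimizer is, up to a constant phase, a positive solution of \eqref{stat} for some $\omega>0$. By (A), a minimizer thus lies in some $\G_\omega$ with $\E(u_\omega)\le0$. This means $\omega\in I_0$, and $\omega$ is determined by $M(\omega)=c$.

Conversely, let $\omega\in I_0$ and $c=M(\omega)$. If $m(c)<\E(u_\omega)$, then $m(c)<0$. A minimizer then exists, and it lies in $\G_\omega$, which is absurd. Hence $\G(c)=\G_\omega$.
\end{proof}

The next lemma is essentially contained in \cite{GR,WLT}. Most of it follows quickly from Theorem~\ref{share}.

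\begin{lemma}\label{neg}
In the situations of Theorem~\ref{stab}\,{\rm iv)} we have $M'(\omega)<0$.
\end{lemma}

\begin{proof}
The function $h=\frac N2u+ru'$ is orthogonal to $u$. Differentiating $\E(e^{N\tau/2}u(e^\tau\cdot))$ twice at the critical point $\tau=0$, we find
$$
\langle L_+h,h\rangle=NT\big[(N+2)(1-\theta)\beta-2\theta(1-\beta)\big].
$$
By Lemma~\ref{spec}, $M'<0$ whenever the bracket is negative. This is always so if $\theta\ge1$. Let $0<\theta<1$ and $\omega\to0$. If $(N-2)p\le N+2$, then $\beta(0+)=0$ and the limit of the bracket is negative. Otherwise $\beta(0+)=\theta-\frac{2\alpha}N$, and the limit is negative exactly when $\theta(1-\theta)<\frac{4(N+2)}{N^2(N-2)}$. This holds for $N=3,4,5$. In the remaining case $N=6$, $p>2$, it is proved in \cite{GR} that $M'(0+)=-\infty$.
\end{proof}

\section{The mass curve in dimensions one and two}\label{s4}

Until the proof of Theorem~\ref{low} we assume that $N=2$ and $p>3$, so that $\alpha=1+\theta>1$. We first establish three inequalities for $\sigma$ and $j$, by means of the following comparison principle.

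\begin{lemma}\label{comp}
Let $y>0$ and $\zeta$ be smooth radial functions in $H^2$, with $y'/y$ and $Ly/y$ bounded. If $Ly<0$ and $h=L\zeta/Ly$ is nondecreasing in $r$, then $\zeta/y$ is nonincreasing.
\end{lemma}

\begin{proof}
Put $\eta=\zeta/y$, $\nu=ry^2$ and $\varpi=-ryLy>0$. Then
$$
(\nu\eta')'=\varpi(h-\eta),\qquad\langle L(y\psi),y\psi\rangle=2\pi\int_0^\infty\big(\nu(\psi')^2-\varpi\psi^2\big)dr .
$$
Suppose that $\eta'>0$ on a maximal interval $I$. Both $\nu\eta'$ and $\nu\eta\eta'$ vanish at the ends of $I$, along a sequence if an end is infinite. Let $\bar\eta$ be the mean of $\eta$ on $I$ for the weight $\varpi$. By Chebyshev's inequality, for every $b\in\R$,
$$
\int_I\nu(\eta')^2dr=\int_I\varpi(\eta-h)(\eta-\bar\eta)\,dr\le\int_I\varpi(\eta-\bar\eta)^2dr\le\int_I\varpi(\eta-b)^2dr .
$$
Extend $\eta|_I$ continuously by constants to a function $\tilde\eta$. The form of $L$ is then nonpositive on the span of $y$ and $y\tilde\eta$, against (C).
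\end{proof}

Set
$$
Q=-\frac{\D\rho}\rho,\qquad\Gamma=\Omega F,\qquad\xi=\alpha f\Omega,\qquad\Theta=\frac{\D\Omega}\Omega,\qquad A=\frac{av}\rho .
$$
From the definitions and the radial equation,
\begin{equation}\label{rel}
Q\Omega=2\kappa r^2,\qquad\D\kappa=k\kappa Q,\qquad\Theta=2-\Gamma-\tfrac12\kappa Q,\qquad\D\Gamma=\Theta\Gamma-Q\xi .
\end{equation}
Moreover $\D\log(|v'|/r)=\Gamma-2$, and
\begin{equation}\label{Aint}
A=\int_0^1\sqrt{\tau^2+\kappa(1-\tau^2)}\,d\tau\in(\tfrac12,1).
\end{equation}

\begin{lemma}\label{profile}
The function $Y=\dfrac{2-\Gamma}{r^2\Omega}$ is positive and decreasing.
\end{lemma}

\begin{proof}
Since $\Gamma(0)=2$, $Y$ is a smooth function of $r^2$. By \eqref{rel},
$$
\D Y=\frac{Q(\xi-\kappa)-4\Theta}{r^2\Omega},\qquad\D Y+4Y=W:=\frac{2\kappa(\xi+\kappa)}{\Omega^2},
$$
and
$$
\frac{\Omega^2}{2\kappa Q}\,\D W=\xi\Big(k-\alpha-\frac\Theta Q\Big)+2\kappa\Big(k-\frac\Theta Q\Big).
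$$
As $W>0$, we get $Y>0$. When $\Theta/Q=(\xi-\kappa)/4$, the last right-hand side is at most
$$
b(\xi,\kappa)=2\kappa-\tfrac32\kappa^2-\tfrac54\xi\kappa-\tfrac14\xi^2,
$$
because $k-\alpha\le-\kappa$. The function $b$ decreases in $\xi>0$, and $b(1,\kappa)=-\frac14+\frac34\kappa-\frac32\kappa^2<0$. At the origin $\Theta/Q\to(\xi-\kappa)/4$ and $\xi\ge\Gamma=2$. Hence $\D W<0$, and so $\D Y<0$, for small $r$.

Suppose that $\D Y$ has a first zero. There $\Theta/Q=(\xi-\kappa)/4$ and $\D W\ge0$, so $b(\xi,\kappa)\ge0$ and $\Gamma<\xi<1$. From $Q(\xi+\kappa)=4(2-\Gamma)$ we get $1/Q\le(1+\kappa)/4$. Next, $|v'|/r$ decreases because $Y>0$, and therefore
$$
\tfrac12(v')^2+G(v)=\int_r^\infty\frac{v'(\tau)^2}\tau\,d\tau\le\frac{|v'|\,v}r .
$$
Multiplying by $2\Omega/\rho$ gives $\frac Q2+\Gamma-\frac\xi{1+\alpha}\le2A\le2$, whence $\Theta\ge\frac12(kQ-\xi)$. At our point this yields
$$
\frac{\xi-\kappa}4\ge\frac{1-\kappa}2-\frac{\xi(1+\kappa)}8,\qquad\text{so that}\qquad\xi\ge\frac{4-2\kappa}{3+\kappa}\ge\frac{9-5\kappa}8 .
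$$
But $256\,b\big(\frac{9-5\kappa}8,\kappa\big)=-81+242\kappa-209\kappa^2<0$ for all $\kappa$, a contradiction.
\end{proof}

\begin{lemma}\label{signs}
Suppose that $M'(\omega)=0$. Then $z(0)>0$, $\sigma$ has exactly one zero $r_*$, and
$$
j>0,\qquad j\ge2\sigma,\qquad1+2\omega\sigma>0\qquad\text{on }(0,\infty).
$$
\end{lemma}

\begin{proof}
The function $y=-v'/r$ satisfies $Ly=2y'/r=-2aY$. By Lemmas~\ref{comp} and~\ref{profile}, $z/y=r^2\sigma$ is nonincreasing. As $j=-\D\sigma$, this says that $j\ge2\sigma$. Since $\int az=0$, the function $z$ changes sign, and so $z(0)>0$.

Next, $Lv=g-vg'$, and
$$
\frac{vg'-g}{af}=(2\alpha+\kappa)A-1+\omega\rho^{1-\alpha}\,\frac{1-\kappa A}\rho ,
$$
where, by \eqref{Aint},
$$
\frac{1-\kappa A}\rho=2\kappa+\int_0^1\frac{2\kappa^2(1-\tau^2)\,d\tau}{1+\sqrt{\tau^2+\kappa(1-\tau^2)}} .
$$
Hence $(vg'-g)/(af)$ is positive and increasing in $r$. The function $\tilde z=z+\varphi/(2\omega)$ satisfies $L\tilde z=-af/\omega$. Lemma~\ref{comp} with $y=v$ and $\zeta=-\tilde z$ shows that $\tilde z/v$ is nondecreasing. Thus $\tilde z>0$, that is, $1+2\omega\sigma>0$.

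It follows that $1-2F\sigma>0$ on the half-line $\{\sigma\le0\}$. By \eqref{sig}, $Pj$ decreases strictly to $0$ there, so $j>0$. Elsewhere $j\ge2\sigma>0$.
\end{proof}

\begin{proposition}\label{convex}
If $M'(\omega)=0$, then $M''(\omega)>0$.
\end{proposition}

\begin{proof}
In this proof $ds=dr/r$, and integrals are over $r\in(0,\infty)$ unless indicated.

\smallskip
\noindent{\bf Step I (variations at fixed relative height).} Parametrize each profile by $\lambda=\rho(r)/\rho(0)\in(0,1)$, and let a dot denote $\partial_\omega$ at fixed $\lambda$. We have $\lambda\partial_\lambda=-Q^{-1}\D$, $r^2\rho Q=2P\Omega$, and
\begin{equation}\label{frame}
Q^2=\frac{4P}{\rho(1+2\rho)},\qquad\lambda\partial_\lambda\log(r^2\rho)=1-\frac2Q,\qquad\lambda\partial_\lambda\log P=-\frac{r^2\rho}P(f-\omega).
\end{equation}
Let $\gamma$, $\Xi$, $\Pi$, $Z$ be the dot derivatives of the logarithms of $\rho$, $r^2\rho$, $P$, $Q$. The numbers $\gamma$ and $\dot\gamma$ do not depend on $\lambda$, and $\gamma>0$ by Lemma~\ref{signs}. Put
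$$
B_1=\Xi-\Pi+\alpha\gamma,\qquad B_2=\Xi-\Pi+\omega^{-1},\qquad H=fB_1^2-\omega B_2^2 .
$$
Differentiating \eqref{frame} once gives
\begin{equation}\label{first}
2Z=\Pi-(1+k)\gamma,\qquad\D\Xi=-2Z,\qquad\D\Pi=2\Omega(fB_1-\omega B_2).
\end{equation}
Differentiating \eqref{frame} twice, and using $\dot k=k\kappa\gamma$, gives
\begin{equation}\label{second}
\begin{aligned}
\D\dot\Xi&=2Z^2-\dot\Pi+(1+k)\dot\gamma+k\kappa\gamma^2,\\
\D\dot\Pi&=2\Omega\big[F(\dot\Xi-\dot\Pi)+\alpha f\dot\gamma+\omega^{-1}+H\big].
\end{aligned}
\end{equation}
The functions $r^2/(1-\lambda)$ and $P/(1-\lambda)^2$ extend to $\lambda=1$ as positive functions of class $C^2$ in $\omega$. So $\Xi,\Pi,\dot\Xi,\dot\Pi$ are bounded near $r=0$, where $P\sigma$ and $Pj$ are $O(r^2)$. At infinity these four functions, as well as $\sigma$ and $j$, are $O(e^{\eta r})$ for each $\eta>0$, while $P$ decays exponentially. These bounds are locally uniform in $\omega$. They justify the differentiations and integrations by parts below.

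\smallskip
\noindent{\bf Step II (a formula for $M''$).} Since $M=\pi\int_0^1r^2\rho\,d\lambda/\lambda=2\pi\int P\Omega\,ds$, we have
$$
M''=2\pi\int P\Omega(\dot\Xi+\Xi^2)\,ds .
$$
By \eqref{sig},
\begin{equation}\label{adj}
\D(P\sigma)=P(2\Omega F\sigma-j),\qquad\D(Pj)=P\Omega(2F\sigma-1).
\end{equation}
Together with \eqref{second} this yields
\begin{multline}\label{total}
\D(P\sigma\dot\Pi-Pj\dot\Xi)=P\Omega\dot\Xi+2P\Omega\sigma\big(\alpha f\dot\gamma+\omega^{-1}+H\big)\\
-Pj\big(2Z^2+(1+k)\dot\gamma+k\kappa\gamma^2\big).
\end{multline}
The hypothesis $M'=0$ reads $\int P\Omega\sigma\,ds=0$. Integrating the second identity in \eqref{adj} then gives $2\int P\Omega\sigma f\,ds=M/(2\pi)$. By \eqref{dj} and Lemma~\ref{ident}, $\int Pj\,ds=M/(2\pi)$ and $\int Pjk\,ds=\theta M/(2\pi)$. As $\alpha=1+\theta$, the terms containing $\dot\gamma$ cancel when we integrate \eqref{total}. We obtain
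\begin{equation}\label{Mpp}
\frac{M''}{2\pi}=\gamma^2\int Pjk\kappa\,ds+\int P\big(2jZ^2+\Omega\Xi^2-2\Omega\sigma H\big)ds .
\end{equation}
The first term is positive by Lemma~\ref{signs}.

\smallskip
\noindent{\bf Step III (the second term is nonnegative).} We split the integral at $r_*$, where $\sigma$ vanishes. By \eqref{first} and \eqref{adj},
$$
\D(P\sigma B_1^2)=-P\Big(jB_1^2+4\sigma ZB_1+2\Omega\sigma\big[H+\omega(B_1-B_2)^2\big]\Big).
$$
So the part over $(0,r_*)$ equals
$$
\int_{r<r_*}P\Big(2jZ^2+4\sigma ZB_1+jB_1^2+\Omega\Xi^2+2\omega\Omega\sigma(B_1-B_2)^2\Big)ds .
$$
It is nonnegative because $j\ge2\sigma>0$ there. With $B_3=\Xi-B_2=\Pi-\omega^{-1}$ we find in the same way
$$
\D(P\sigma B_3^2)=P\Big(-jB_3^2+2\Omega\sigma\big[f(B_1+B_3)^2-\omega\Xi^2-H\big]\Big).
$$
So the part over $(r_*,\infty)$ equals
$$
\int_{r>r_*}P\Big(2jZ^2+jB_3^2+2\Omega|\sigma|f(B_1+B_3)^2+(1+2\omega\sigma)\Omega\Xi^2\Big)ds ,
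$$
which is nonnegative by Lemma~\ref{signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
By Lemma~\ref{neg} and Theorem~\ref{unique}, $M'$ is negative near $0$ and positive on $[\omega_0,\infty)$. It suffices to show that $M''>0$ at each zero of $M'$. For $N=2$ this is Proposition~\ref{convex}. For $N=1$, the first integral gives $\rho(0)^\alpha=(1+\alpha)\omega$ and
$$
M=\frac{\rho(0)}{\sqrt\omega}\int_0^1\Big(\frac{1+2\rho(0)\lambda}{1-\lambda^\alpha}\Big)^{1/2}d\lambda .
$$
The logarithm of the integrand has positive second derivative in $\log\omega$. By the Cauchy--Schwarz inequality, so does $\log M$.
\end{proof}

\section{The mass curve in large dimension}\label{s5}

\begin{proof}[Proof of Theorem~\ref{high}]
Fix $\alpha\in(0,1)$ and let $N$ be large. Since $M'>0$ for large $\omega$, it suffices to rule out $M'(\omega)=0$. Suppose that this holds. Below, $c$ and $C$ are positive constants depending only on $p$, and we drop the area of the unit sphere from all integrals.

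By Lemma~\ref{ident} and Theorem~\ref{share}, $\beta'=(\theta-\beta)\bar\jmath$ and $0<\theta-\beta<2/N$, where $\bar\jmath=NM/(4T)$. Hence $|\beta-\alpha|\le4/N$, and \eqref{large} gives $\omega\le C$. In the height variable, \eqref{cov} yields
\begin{equation}\label{smallcov}
\int_0^{v(0)}|k-\bar k|\,|j-\bar\jmath|\,S\,dt\le\frac{4T\bar\jmath}N .
\end{equation}

\smallskip
\noindent{\bf Step I (distribution of the kinetic energy).} Extend $S$ by zero above $v(0)$. Let $t_0<t_1$ be the heights at which $k=\frac\alpha2$ and $k=\frac{1+\alpha}2$. The mean $\beta$ of $k$ is close to $\alpha$, so $\int_{t_0}^\infty S\,dt\ge cT$ and $\int_0^{t_1}S\,dt\ge cT$.

By \eqref{flux}, $S^2$ is concave in $\rho$ where $F<0$ and decreasing where $F>0$. So $S^2/\rho$ is a nonincreasing function of the height. Consequently
\begin{equation}\label{lowlev}
\int_0^tS(\tau)\,d\tau\ge c(t)\,T\qquad(0<t\le t_0),
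\end{equation}
with $c(t)>0$ depending only on $t$ and $p$.

\smallskip
\noindent{\bf Step II (the exterior region).} Choose $K\le C$ with $G(K)\ge1$, and let $y=K\min\{1,(\Lambda N+1-r)_+\}$ with $\Lambda\ge1$. Then
$$
\int G(y)\ge(\Lambda-C)(\Lambda N)^{N-1},\qquad\int|\nabla y|^2\le C(\Lambda N)^{N-1}.
$$
For a large fixed $\Lambda$, the function $y(\cdot/\tau)$ satisfies the first constraint in (B) for some $\tau\le1$. Hence $T\le(CN)^{N-2}$, and the Cauchy--Schwarz inequality gives $v(r)^2\le(C_0N/r)^{N-2}$ with $C_0=C_0(p)$.

We may assume that $\alpha(N-2)\ge4$. Then $r^2f\le r^2v^{2\alpha}\le C_0^2N^2v^\alpha$ wherever $v\le1$. Since $g(v)/v\le f$ and $g'(v)\le pf$, we can fix $t_*\le\min\{1,t_0\}$, depending only on $p$, such that
\begin{equation}\label{hardy}
\max\Big\{\frac{g(v)}v,\,g'(v)\Big\}\le\frac{N^2}{8r^2}\quad\text{for }r\ge R,\qquad\text{where }v(R)=t_* .
\end{equation}
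The operator $-\Delta-N^2/(8r^2)$ is coercive by Hardy's inequality, and $r^{-3N/4}$ is a supersolution for $N\ge24$. By comparison on exterior domains,
\begin{equation}\label{decay}
r^{3N/4}v\ \text{ is nonincreasing on }[R,\infty).
\end{equation}
Thus $vg(v)\le\frac29(v')^2$ there. Testing the equation with $v$ on $\{v<t\}$ gives $\int_0^tS(\tau)\,d\tau\le\frac97\,tS(t)$ for $t\le t_*$. With \eqref{lowlev},
\begin{equation}\label{Slow}
S\ge cT\qquad\text{on }[t_*/4,t_*].
\end{equation}

\smallskip
\noindent{\bf Step III (lower bound on $\bar\jmath$).} As $p<3$, we have $g(v)\le Cv$. By Step I and Hardy's inequality,
$$
cT\le\int_{|x|<R}|\nabla v|^2=\int_{|x|<R}g(v)(v-t_*)\le CR^2\int\frac{v^2}{|x|^2}\le\frac{CR^2}{N^2}\,T .
$$
So $R\ge cN$. For $r\ge R$ it follows that
$$
\tfrac12(v')^2+G(v)=(N-1)\int_r^\infty\frac{v'(\tau)^2}\tau\,d\tau\le C\sup_{[R,\infty)}|v'| ,
$$
and therefore $|v'|\le C$ on $[R,\infty)$. Now \eqref{Slow} gives $T\le CR^{N-1}$, whereas $M\ge cR^N/N\ge cR^{N-1}$. Hence $\bar\jmath\ge cN$.

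\smallskip
\noindent{\bf Step IV (conclusion).} On the first or the last third of $[t_*/4,t_*/2]$ we have $|F|\ge c$; call this interval $I$. By \eqref{smallcov} and \eqref{Slow}, the first and the last third of $I$ each contain a height at which $|j-\bar\jmath|\le C\bar\jmath/N$. By Lemma~\ref{jmono}, this bound holds between these two heights as well. By \eqref{jeq} and the mean value theorem, at some intermediate height
$$
\frac a{(v')^2}\,|1-2F\chi|=\Big|\frac{dj}{dt}\Big|\le\frac{C\bar\jmath}N .
$$
There $|\chi|\le C\bar\jmath/N$ by Step III, so $(N-1)\sigma=j+\chi\ge\bar\jmath/2\ge cN$. By Lemma~\ref{sigma}, $\sigma\ge c$ at all greater heights. In particular,
$$
\int az_+\ge\int_{t_*/2}^{t_*}a\sigma r^N\,dt\ge cR^N .
$$
Moreover $z_-$ vanishes for $r\le R$. By \eqref{Lz}, \eqref{hardy} and Hardy's inequality,
$$
\int az_-=\langle Lz_-,z_-\rangle\ge cN^2\int\frac{z_-^2}{|x|^2} .
$$
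The Cauchy--Schwarz inequality, $a\le v$ and \eqref{decay} now give
$$
\int az_-\le\frac C{N^2}\int_R^\infty v^2r^{N+1}dr\le\frac{CR^{N+2}}{N^3}\le\frac{CR^N}N .
$$
In the last step we used $R\le CN$, which follows from $t_*^2\le(C_0N/R)^{N-2}$. Hence $M'=2\int az>0$ for large $N$, a contradiction.
\end{proof}

\section{Orbital stability and instability}\label{s6}

We fix $\omega$ and write $u=u_\omega$. One coercivity estimate serves for all the cases.

\begin{lemma}\label{coerc}
Let $\mathcal H$ be $H^1(\R^N,\C)$ or its radial subspace. Let $\psi_1,\dots,\psi_l\in L^2$ be real, and suppose that $\langle L_+h,h\rangle>0$ for all real $h\in\mathcal H\setminus\{0\}$ orthogonal to them. Then there is $K>0$ such that all $\phi=u+h\in X\cap\mathcal H$ with $d(\phi,u)\le1/K$ satisfy
$$
d(\phi,u)^2\le K\big(\E_\omega(\phi)-\E_\omega(u)\big)+K^2\Big[\Big(\int u\,\Im h\Big)^2+\sum_i\Big(\int\psi_i\,\Re h\Big)^2\Big].
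$$
\end{lemma}

\begin{proof}
Put $\varrho=|\phi|^2-u^2=2u\,\Re h+|h|^2$ and $y=d(\phi,u)=\|h\|_{H^1}+\|\nabla\varrho\|_2$. Using $L_-u=0$, we get
\begin{equation}\label{expand}
\E_\omega(\phi)-\E_\omega(u)=\frac12\langle L_-h,h\rangle+\frac14\|\nabla\varrho\|_2^2-\frac{p-1}2\int u^{p-1}(\Re h)^2-\int\mathcal R ,
\end{equation}
where $\mathcal R$ is the remainder in the second order Taylor expansion of $|u+h|^{p+1}/(p+1)$. For each $\eta>0$ we have $|\mathcal R|\le\eta|h|^2+C_\eta|h|^{p+1}$. For $N\ge3$ we may replace $|h|^{p+1}$ by $|h|^{2^*}+|\varrho|^{2^*}$, with $2^*=\frac{2N}{N-2}$. Indeed $p+1<2\cdot2^*$, and $|h|^2\le2\varrho$ where $|h|\ge4\|u\|_\infty$. In all cases Sobolev's inequality gives $\int\mathcal R=o(y^2)$.

Suppose that the lemma fails for $K=1,2,\dots$, with functions $\phi_K=u+h_K$. Along a subsequence $h_K/y_K\rightharpoonup\hat h$ in $H^1$. Since $|h_K|^2/y_K\to0$ in $L^1$, we also have $\nabla\varrho_K/y_K\rightharpoonup2\nabla(u\,\Re\hat h)$ in $L^2$. The left side of \eqref{expand} lies between $-Cy_K^2$ and $y_K^2/K$. It follows that $\Im\hat h\perp u$ and $\Re\hat h\perp\psi_i$ for all $i$.

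The potentials $u^{p-1}$ and $\Delta u^2$ vanish at infinity, so weak lower semicontinuity yields
$$
\langle L_+\Re\hat h,\Re\hat h\rangle+\langle L_-\Im\hat h,\Im\hat h\rangle\le0 .
$$
Hence $\hat h=0$. But then \eqref{expand} shows that $\|h_K\|_{H^1}^2+\|\nabla\varrho_K\|_2^2=o(y_K^2)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
By Theorems~\ref{unique}--\ref{high} and Lemma~\ref{neg}, it suffices to treat three cases: $M'>0$; $M'<0$; and $M'=0<M''$ with $N\le2$, $p>3$.

\smallskip
\noindent{\bf Step I (stability when $M'>0$).} Let $d(\phi,\G_\omega)$ be small. After a translation and a change of phase, $u$ is a point of $\G_\omega$ closest to $\phi$ in $L^2$. The $L^2$ norm and $d$ induce the same topology on $\G_\omega$, so $d(\phi,u)$ is small. For $h=\phi-u$ we have
$$
\Im h\perp u,\qquad\Re h\perp\partial_iu,\qquad2\int u\,\Re h=\|\phi\|_2^2-M-\|h\|_2^2 .
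$$
Lemmas~\ref{spec} and~\ref{coerc} give, in a fixed neighbourhood of $\G_\omega$,
$$
d(\phi,\G_\omega)^2\le C\,|\E_\omega(\phi)-\E_\omega(u)|+C\big(\|\phi\|_2^2-M\big)^2 .
$$
The right side is conserved and continuous on $X$. Since solutions are continuous in $X$, stability follows.

\smallskip
\noindent{\bf Step II (a Lyapunov functional).} If $M'<0$, let $w\in C_0^\infty$ be the negative direction of Lemma~\ref{spec}, and put $\psi=L_+w$. In the third case put $w=\psi=\partial_\omega u$. In both cases $w\perp u$ and $\int w\psi\ne0$. The operator
$$
\mathcal K\phi=\frac1M\Big(w\int u\phi-u\int w\phi\Big)
$$
is skew-adjoint on $L^2$, and $\mathcal Ku=w$. The group $U_\tau=e^{\tau\mathcal K}$ preserves the mass, commutes with constant phases, and changes $\phi$ by a linear combination of $u,w\in H^1\cap W^{1,\infty}$. Hence
$$
J_\phi(\tau)=\E_\omega(U_\tau\phi)-\E_\omega(u)
$$
has two $\tau$-derivatives, and three in the third case, all continuous in $(\tau,\phi)\in\R\times X$. We have $J_u'(0)=0$ and $J_u''(0)=\langle L_+w,w\rangle$. Along a solution of \eqref{evol},
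\begin{equation}\label{lyap}
\frac d{dt}\,\Im\int\bar\phi\,\mathcal K\phi=2J'_{\phi(t)}(0).
\end{equation}

In the next two steps we prove that $J_u(\tau)<0$ for small $\tau<0$, and that there are $\eps,c>0$ with the following property:
\begin{equation}\label{claim}
\phi\text{ radial},\quad\|\phi\|_2^2=M,\quad d(\phi,\G_\omega)<\eps\quad\Longrightarrow\quad|J_\phi'(0)|\ge-c\,J_\phi(0).
\end{equation}
This implies instability. Indeed, approximating $U_\tau u$, we find radial data $a_0\in C_0^\infty$ arbitrarily close to $u$, with mass $M$ and $J_{a_0}(0)<0$. The solution is radial by uniqueness. While it stays within $\eps$ of $\G_\omega$, the right side of \eqref{lyap} is continuous and bounded away from zero. Since $\int\bar\phi\,\mathcal K\phi$ is bounded, this can only last for a finite time.

Let $\phi$ be as in \eqref{claim}, with $\eps$ small. Being radial, $\phi$ is close to $e^{\iu\vartheta}u$ for some $\vartheta$. For small $\tau$ choose $\vartheta(\tau)$ so that $\phi_\tau=e^{-\iu\vartheta(\tau)}U_\tau\phi$ satisfies $\int u\phi_\tau>0$. For $\phi=u$, the function $\tau\mapsto\int\psi\,\Re(\phi_\tau-u)$ has a simple zero at $0$. By the intermediate value theorem there is therefore $\tau$, tending to $0$ with $\eps$, such that
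\begin{equation}\label{slice}
\phi_\tau=u+h,\qquad\Im h\perp u,\qquad\Re h\perp\psi .
\end{equation}

\smallskip
\noindent{\bf Step III (the case $M'<0$).} Here $J_u''(0)<0$. So $J_u<0$ in a punctured neighbourhood of $0$, and $J_\phi$ is concave on a fixed interval around $0$. By (C), $L_+$ is positive on the nonzero radial functions orthogonal to $\psi$. Lemma~\ref{coerc} and \eqref{slice} give $0\le J_\phi(\tau)\le J_\phi(0)+\tau J_\phi'(0)$, which proves \eqref{claim}.

\smallskip
\noindent{\bf Step IV (the case $M'=0<M''$).} Here $J_u''(0)=0$. Using $L_+w=-u$ and $\int u\,\mathcal K^2u=-\int w^2$, we get
$$
J_u'''(0)=\E_\omega'''(u)[w,w,w]+3\int w^2=\tfrac12M''>0 .
$$
The second equality follows by differentiating \eqref{stat} twice in $\omega$ and testing with $w$. In particular $J_u(\tau)<0$ for small $\tau<0$.

Let $\phi_\tau$ be as in \eqref{slice}, and write $y=d(\phi_\tau,u)$ and $J=J_{\phi_\tau}$. The mass constraint gives $\int u\,\Re h=O(y^2)$. So $J(0)\ge cy^2$ by Lemmas~\ref{spec} and~\ref{coerc}. The gradient terms of $J''(0)$ are polynomial in $(h,\nabla\varrho)\in H^1\times L^2$. As $p>3$ and $N\le2$, the power term is Lipschitz in $h$. Hence $J''(0)=O(y)$.

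Next, $\mathcal K\phi_\tau-w$ is a combination of $u$ and $w$ with coefficients $O(y)$, and $\E_\omega'(\phi_\tau)$ is $O(y)$ on their complex span. Therefore
$$
J'(0)=\E_\omega'(\phi_\tau)w+O(y^2)=\langle L_+w,\Re h\rangle+O(y^2)=O(y^2).
$$
In the middle equality we wrote $\int\nabla\varrho\cdot\nabla(uw)=-\int\varrho\,\Delta(uw)$ and used that $\Delta(uw)$ is bounded.

Suppose that $J_\phi(0)=J(-\tau)=-\delta<0$. Taylor's formula gives
$$
-\delta\ge cy^2-Cy^2|\tau|-Cy\tau^2-C|\tau|^3,
$$
so $\delta+y^2\le C|\tau|^3$ for small $\eps$. Since $J'''\ge M''/4$ near $0$, it follows that
$$
J_\phi'(0)=J'(-\tau)\ge\tfrac18M''\tau^2-C(y^2+y|\tau|)\ge c\,\tau^2\ge c\,\delta .
$$
This proves \eqref{claim} and completes the proof.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{convex} does not extend as it stands to $N\ge3$. It uses that $j>0$ everywhere. In higher dimension $j$ tends to $-\frac{N-2}{2\omega}$ at infinity, so the term $jZ^2$ in the analogue of \eqref{Mpp} has no sign.
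\end{remark}

\end{document}
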